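# The range of the cosine transform on Grassmannians, by differentiating ellipsoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short elementary proof of the Alesker–Bernstein description of the range of the cosine transform between any two real Grassmannians, including surjectivity on smooth functions. A linear change of variables gives two identities for ellipsoids. We evaluate them on complex quadratic forms $I+N$ with $N^2=0$, and a Gaussian moment then gives all the multipliers. The irreducibility of the range under $GL(n,\mathbb R)$ follows in a few more lines.

## 1. Introduction

Let $G_k$ be the Grassmannian of $k$-planes in $\mathbb R^n$, with its invariant probability measure. Let $P_E$ denote orthogonal projection onto $E$. For $\dim F\le\dim E$, the number $|\cos(E,F)|=|\cos(F,E)|$ is the factor by which $P_E$ multiplies volumes in $F$. It is the product of the cosines of the nonzero principal angles, so it is unchanged when $E,F$ are replaced by $E^\perp,F^\perp$. For $1\le i,j\le n-1$, the cosine transform is

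$$T_{j,i}:C(G_i)\to C(G_j),\qquad (T_{j,i}f)(E)=\int_{G_i}|\cos(E,F)|\,f(F)\,dF .$$

Put $p=\lfloor n/2\rfloor$. The highest weights of $SO(n)$ are the integer vectors $\lambda=(m_1,\dots,m_p)$ with $m_1\ge\dots\ge m_{p-1}\ge|m_p|$, where $m_p\ge0$ if $n$ is odd. Write $|\lambda|=\sum|m_a|$, and set $m_2=0$ if $p=1$. Let $\Lambda_k$ be the set of highest weights with even entries, at most $\min(k,n-k)$ of them nonzero.

Besides basic highest weight theory, we use two classical facts.

* **(F1)** There is an orthogonal decomposition $L^2(G_k)=\widehat\bigoplus_{\lambda\in\Lambda_k}H^k_\lambda$, where $H^k_\lambda\subset C^\infty(G_k)$ is irreducible with highest weight $\lambda$. The algebraic sum is dense in $C(G_k)$. See [St] or [Zh, §2.2]. This is already needed to state the theorem.
* **(F2)** A function $f=\sum f_\lambda\in L^2(G_k)$ is smooth if and only if $\|f_\lambda\|_2=O((1+|\lambda|)^{-N})$ for every $N$. This is Sobolev's embedding theorem, since the Laplace eigenvalue on $H_\lambda^k$ has order $|\lambda|^2$.

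**Theorem 1** (Alesker–Bernstein [AB, Theorem 1.2]). *Let $1\le i,j\le n-1$ and*
$$\Lambda_{i,j}=\{\lambda\in\Lambda_i\cap\Lambda_j:\ |m_2|\le2\}.$$

*(a) The operator $T_{j,i}$ maps $H^i_\lambda$ onto $H^j_\lambda$ if $\lambda\in\Lambda_{i,j}$, and annihilates $H^i_\lambda$ otherwise. Thus the highest weights occurring in its range are exactly those in $\Lambda_{i,j}$.*

*(b) Every smooth function in the closure (uniform or $L^2$) of $\bigoplus_{\lambda\in\Lambda_{i,j}}H^j_\lambda$ equals $T_{j,i}u$ for some $u\in C^\infty(G_i)$.*

### Previous proofs

The original proof uses four substantial results:

* Alesker's irreducibility theorem for valuations [Al];
* the Howe–Lee analysis of degenerate principal series [HL];
* the Gelfand–Graev–Roşu theorem on Radon transforms;
* the Casselman–Wallach theorem.

Hofstätter and Knoerr [HK] recently gave a more elementary, but still long, proof of the first.

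The simplest earlier routes that I know compute eigenvalues. Zhang [Zh] obtains the eigenvalues of $T_{i,i}$ from Bernstein–Sato formulas for Cherednik operators on root systems of type BC. Ólafsson and Pasquale [OP] identify $T_{i,i}$ with a Knapp–Stein intertwining operator and solve a recursion between neighbouring $SO(n)$-types, supplied by the spectrum generating method of [BOO]. For $i\ne j$, both routes need a separate theorem on the Radon transform, such as Grinberg's [Gr].

Ournycheva and Rubin [OR] computed the eigenvalues on determinantally homogeneous harmonics by classical Fourier analysis. Extending such direct computations to all weights was posed as a problem in [OPR, §4.1].

### What is new

The theorem and the multipliers are known. The contribution is the proof, whose key step is the substitution (7) below. It turns two change-of-variables identities into generating functions for the cosine and Radon multipliers at once.

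The proof covers all $i$, $j$ and $\lambda$. It uses no valuations, no representation theory of noncompact groups, no spherical functions, no recursion between types, and no prior theorem about either transform. The two lemmas are classical in substance, and both are proved in full.

## 2. A change of variables

For a symmetric $n\times n$ matrix $A$ and $E\in G_k$, put
$$A[E]=\det(x^TAx),$$
where the columns of $x$ form an orthonormal basis of $E$. A map $g\in GL(n,\mathbb R)$ multiplies volumes in $E$ by $J_g(E)=(g^Tg)[E]^{1/2}$. For continuous $\varphi$,

$$\int_{G_k}\varphi(F)\,dF=|\det g|^k\int_{G_k}\varphi(gF)\,J_g(F)^{-n}\,dF. \tag{1}$$

To check this, we compute the Jacobian of $g:G_k\to G_k$ at $F$. After composing $g$ with an orthogonal map, we may assume $gF=F$. Then $g$ is block triangular on $F\oplus F^\perp$, with diagonal blocks $g_1,g_2$, and $|\det g_1|=J_g(F)$. Its differential on the tangent space $\operatorname{Hom}(F,F^\perp)$ is $\xi\mapsto g_2\xi g_1^{-1}$. So the Jacobian is $|\det g_2|^k|\det g_1|^{k-n}=|\det g|^kJ_g(F)^{-n}$.

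For $i\le j$, define the Radon transform $R:C(G_i)\to C(G_j)$ by letting $Rf(E)$ be the mean of $f$ over the $i$-planes in $E$. Let $c_{d,i}>0$ be the mean of $|\cos|$ between a fixed and a random $i$-plane in $\mathbb R^d$.

**Lemma 2.** *For $i\le j$ and positive definite $A$,*

$$R\big(A[\cdot]^{-j/2}\big)=A[\cdot]^{-i/2}, \tag{2}$$

$$T_{i,i}\big(A[\cdot]^{-(n+1)/2}\big)=c_{n,i}\,(\det A)^{-i/2}\,A^{-1}[\cdot]^{1/2}, \tag{3}$$

$$R\,T_{i,i}=c_{j,i}\,T_{j,i}. \tag{4}$$

*Proof.* For (2), fix $E\in G_j$. Apply (1) in the Euclidean space $E$, with $k=i$, $\varphi=1$, and $g$ the square root of the positive operator $P_EA|_E$. This gives $1=A[E]^{i/2}\int_{H\subset E}A[H]^{-j/2}\,dH$.

For (3), let $g=A^{1/2}$, and let $x,y$ be orthonormal bases of $E,F\in G_i$. We have $|\cos(E,F)|=|\det x^Ty|$ and $(g^{-1}x)^T(gy)=x^Ty$. Hence
$$|\cos(g^{-1}E,gF)|=\frac{|\cos(E,F)|}{A^{-1}[E]^{1/2}\,A[F]^{1/2}} .$$
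Now apply (1) to $\varphi=|\cos(g^{-1}E,\cdot)|$, whose integral is $c_{n,i}$.

For (4), let $F\in G_i$ and $E\in G_j$. If $H\subset E$ is an $i$-plane, then $P_H=P_HP_E$, so
$$|\cos(H,F)|=|\cos(H,P_EF)|\,|\cos(E,F)| ,$$
with both sides read as $0$ if $\dim P_EF<i$. The mean over $H\subset E$ is $c_{j,i}|\cos(E,F)|$. ∎

Identity (2) is the Furstenberg–Tzkoni formula for sections of an ellipsoid [FT]. Identity (3) is the $GL(n,\mathbb R)$-equivariance observed in [AB], applied to a constant function. Identity (4) is the standard factorization, also used in [AB].

## 3. A Gaussian moment

Fix a highest weight $\lambda$ with even entries. Put $\mu_a=|m_a|/2$ and $\mu_{p+1}=0$. For a complex symmetric $p\times p$ matrix $W$, let $\Delta_a(W)$ be its upper left $a\times a$ minor. Define
$$\Delta_\lambda(W)=\prod_{a=1}^p\Delta_a(W)^{\mu_a-\mu_{a+1}},\qquad M_\lambda(t)=\prod_{a=1}^p\ \prod_{b=0}^{\mu_a-1}(t+1-a+2b).$$
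The polynomial $\Delta_\lambda$ is homogeneous of degree $|\lambda|/2$. For lower triangular $L$,

$$\Delta_\lambda(LWL^T)=\Delta_\lambda(W)\prod_aL_{aa}^{2\mu_a}=\Delta_\lambda(W)\,\Delta_\lambda(LL^T). \tag{5}$$

Let $S$ be a variable symmetric $p\times p$ matrix. In $\Delta_\lambda(W)$, replace each $W_{ab}$ by $-(1+\delta_{ab})\,\partial/\partial S_{ab}$. Let $D_\lambda$ denote this differential operator followed by evaluation at $S=0$. The normalization is chosen so that
$$D_\lambda\, e^{-\operatorname{tr}(SW)/2}=\Delta_\lambda(W).$$

**Lemma 3.** *For every $t\in\mathbb C$ and every complex symmetric $W$,*
$$D_\lambda\det(I+SW)^{-t/2}=M_\lambda(t)\,\Delta_\lambda(W).$$

*Proof.* Both sides are polynomials in $t$ and $W$. So we may assume that $t\ge p$ is an integer and that $W$ is real and positive definite. Write $W=LL^T$ with $L$ real and lower triangular.

Let $X$ be a $p\times t$ matrix of independent standard Gaussians. For small real $S$, the Gaussian integral gives
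$$\det(I+SW)^{-t/2}=\mathbb E\, e^{-\operatorname{tr}(S\,LXX^TL^T)/2}.$$
Applying $D_\lambda$ and using (5), we obtain $\Delta_\lambda(W)\,\mathbb E\,\Delta_\lambda(XX^T)$.

Let $d_a$ be the distance from row $a$ of $X$ to the span of the preceding rows. The Gram determinant $\Delta_a(XX^T)$ equals $d_1^2\cdots d_a^2$, so $\Delta_\lambda(XX^T)=\prod_a d_a^{2\mu_a}$. Conditionally on the preceding rows, $d_a^2$ is chi-square with $t+1-a$ degrees of freedom. The $m$-th moment of a chi-square variable with $\nu$ degrees of freedom is $\nu(\nu+2)\cdots(\nu+2m-2)$. Therefore $\mathbb E\,\Delta_\lambda(XX^T)=M_\lambda(t)$. ∎

The lemma is a form of Gindikin's gamma integral and of the Faraut–Korányi binomial formula; see [FK]. The last step of the proof is Bartlett's decomposition.

## 4. The multipliers

We use Strichartz's highest weight vectors [St], which Grinberg [Gr] also used for the Radon transform.

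Put $z_a=e_{2a-1}+\sqrt{-1}\,e_{2a}$. Let $Z$ be the $n\times p$ matrix with columns $z_1,\dots,z_p$, except that $z_p$ is replaced by $\bar z_p$ if $m_p<0$. In either case $Z^TZ=0$. Define
$$h^k_\lambda(E)=\Delta_\lambda(Z^TP_EZ),\qquad E\in G_k .$$
Since $Z^TP_{E^\perp}Z=-Z^TP_EZ$, we have

$$h^{n-k}_\lambda(E^\perp)=(-1)^{|\lambda|/2}\,h^k_\lambda(E). \tag{6}$$

*If $\lambda\in\Lambda_k$, then $h^k_\lambda$ is a nonzero element of $H^k_\lambda$. Otherwise $h^k_\lambda=0$.*

Here is the verification. An element $\beta$ of the standard Borel subgroup of $SO(n,\mathbb C)$ satisfies $\beta Z=ZU$ with $U$ upper triangular. By (5), it multiplies the polynomial $P\mapsto\Delta_\lambda(Z^TPZ)$ by $\prod_a U_{aa}^{2\mu_a}$, which is the character $\lambda$. So $h^k_\lambda$, if nonzero, is a highest weight vector of weight $\lambda$.

Let $l$ be the number of nonzero entries of $\lambda$. The matrix $Z^TP_EZ=-Z^TP_{E^\perp}Z$ has rank at most $\min(k,n-k)$, so $h_\lambda^k=0$ if $l>\min(k,n-k)$. Otherwise some $E\in G_k$ contains $e_1,e_3,\dots,e_{2l-1}$ and is orthogonal to $e_2,e_4,\dots,e_{2l}$. For this $E$ we have $h^k_\lambda(E)=1$.

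**Proposition 4.** *For $\lambda\in\Lambda_i$ we have $T_{j,i}h^i_\lambda=\tau_{j,i}(\lambda)\,h^j_\lambda$, where for $i\le j$*
$$\tau_{j,i}(\lambda)=\frac{c_{n,i}}{c_{j,i}}\ \prod_{a=1}^{p}\ \prod_{b=0}^{\mu_a-1}\ \frac{a-2b}{n+2-a+2b}\cdot\frac{i+1-a+2b}{j+1-a+2b},$$
*and $\tau_{j,i}=\tau_{n-j,n-i}$ for $i>j$.*

*Proof.* Let $i\le j$. The Grassmannians are compact, so both sides of (2) and (3) are holomorphic in the complex symmetric matrix $A$ near $I$, using principal branches. They agree for real $A$, and hence for complex $A$ near $I$. We may therefore substitute

$$A=A_S=I+ZSZ^T \tag{7}$$

for small symmetric $S$. Since $Z^TZ=0$, we have $(ZSZ^T)^2=0$. Consequently
$$\det A_S=1,\qquad A_S^{-1}=A_{-S}.$$
If $x$ is an orthonormal basis of $E\in G_k$, then
$$A_S[E]=\det(I+x^TZSZ^Tx)=\det(I+S\,Z^TP_EZ).$$
So Lemma 3 gives

$$D_\lambda\,A_{\pm S}[E]^{-t/2}=(\pm1)^{|\lambda|/2}\,M_\lambda(t)\,h^k_\lambda(E). \tag{8}$$

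Apply $D_\lambda$ to (2) and (3), differentiating under the integral sign:
$$M_\lambda(j)\,Rh^i_\lambda=M_\lambda(i)\,h^j_\lambda,$$
$$M_\lambda(n+1)\,T_{i,i}h^i_\lambda=c_{n,i}\,(-1)^{|\lambda|/2}M_\lambda(-1)\,h^i_\lambda .$$
Since $\mu_a=0$ for $a>i$, the numbers $M_\lambda(j)$ and $M_\lambda(n+1)$ are positive. Dividing by them and using (4) gives the formula.

For $i>j$, pass to orthogonal complements. The two signs coming from (6) cancel. ∎

## 5. Proof of Theorem 1

**(a)** Let $\lambda\in\Lambda_i$. The operator $T_{j,i}$ commutes with rotations, and $h^i_\lambda$ generates $H^i_\lambda$. So $T_{j,i}H^i_\lambda=H^j_\lambda$ if $\lambda\in\Lambda_j$ and $\tau_{j,i}(\lambda)\neq0$, and $T_{j,i}H^i_\lambda=0$ otherwise.

In the product of Proposition 4, all factors other than $a-2b$ are positive. If $a=2b$ with $0\le b<\mu_a$, then $a\ge2$ and $b\ge1$, so $\mu_2\ge\mu_a\ge2$. Conversely, if $\mu_2\ge2$, the factor with $(a,b)=(2,1)$ occurs and vanishes. Thus $\tau_{j,i}(\lambda)\ne0$ exactly when $|m_2|\le2$.

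**(b)** We first show that the nonzero multipliers decay at most polynomially. Let $\lambda\in\Lambda_{i,j}$. Each fraction under the product signs has absolute value $r/s$, where $r$ and $s$ are positive integers within $n+1$ of $2b$. In particular $r\ge(b+1)/(n+2)$. With $C=(2n+2)(n+2)$, we get
$$\frac sr\le1+\frac{2n+2}{r}\le1+\frac C{b+1}\le\Big(\frac{b+2}{b+1}\Big)^{C}.$$
The product over $b$ telescopes. Hence, for some $c>0$ independent of $\lambda$,

$$|\tau_{j,i}(\lambda)|,\ |\tau_{i,j}(\lambda)|\ \ge\ c\,(1+|\lambda|)^{-2pC}. \tag{9}$$

Now let $f=\sum_{\lambda\in\Lambda_{i,j}}f_\lambda$ be smooth. By Proposition 4, $T_{j,i}T_{i,j}$ acts on $H^j_\lambda$ as the scalar $\tau_{j,i}(\lambda)\tau_{i,j}(\lambda)$. Put
$$u_\lambda=\frac{T_{i,j}f_\lambda}{\tau_{j,i}(\lambda)\,\tau_{i,j}(\lambda)}\in H^i_\lambda ,$$
so that $T_{j,i}u_\lambda=f_\lambda$.

Both transforms have norm at most $1$ on $L^2$, because $|\cos|\le1$. By (9) and (F2), the norms $\|u_\lambda\|_2$ decrease faster than any power of $|\lambda|$. By (F2) again, $u=\sum u_\lambda$ is smooth, and $T_{j,i}u=f$. ∎

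## 6. Irreducibility of the range

Alesker and Bernstein deduce Theorem 1 from the irreducibility of the range of $T_{k,k}$ [AB, Theorem 1.3]. We did not need that result, but it follows from the same identities.

Identify $f\in C(G_k)$ with the family of Lebesgue measures $f(E)\operatorname{vol}_E$. The natural action of $GL(n,\mathbb R)$ on such families is
$$(\pi(g)f)(E)=J_{g^{-1}}(E)\,f(g^{-1}E).$$

**Theorem 5.** *Let $1\le k\le n-1$. The closure $Y$ of the range of $T_{k,k}$ in $C(G_k)$ is $\pi$-invariant, and it lies in every nonzero closed $\pi$-invariant subspace. In particular, $Y$ is topologically irreducible.*

*Proof.* Consider the closed complex span of the functions $A[\cdot]^{-(n+1)/2}$ with $A$ positive definite. It is rotation invariant, and it contains all their partial derivatives in $A$ at $A=I$. By (8), it contains $M_\lambda(n+1)h^k_\lambda\neq0$ for every $\lambda\in\Lambda_k$. By (F1), it is all of $C(G_k)$.

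It follows from (3) that $Y$ is the closed span of the functions $A^{-1}[\cdot]^{1/2}$. These are exactly the functions $\pi(g)1$. So $Y$ is the smallest closed invariant subspace containing $1$.

Let $V$ be a closed invariant subspace containing some $f\ne0$. By (1),
$$\int_{G_k}\pi(g)f=|\det g|^k\int_{G_k}f(F)\,(g^Tg)[F]^{-(n+1)/2}\,dF .$$
By the density just proved, this is nonzero for some $g$. Averaging $\pi(g)f$ over $SO(n)$ then gives a nonzero constant in $V$. Hence $Y\subset V$. ∎

The identification of the range with even valuations, which rests on [Al], and the non-Archimedean analogue [AB, Theorem 2.1] are separate statements. They are neither used nor reproved here.
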